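\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sus}{\subseteq}

\begin{document}

\title[Cohen-Macaulay labellings of polygons and polytopes]
{Cohen-Macaulay monomial labellings of subdivided polygons and of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal Cohen-Macaulay monomial labellings of an $n$-gon
subdivided by any number $k$ of chords. Fl{\o}ystad did this for $k\le 1$
and conjectured that there are always $n+k$ variables. We show that the
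number of variables lies between $n+k$ and $n+k+\lfloor k^2/3\rfloor$, both
bounds being attained for every $k$, and that $n+k$ is instead the rank of
the group generated by the multidegrees of the resolution. We also disprove,
in every dimension at least three, his conjecture that a polytope with a
Cohen-Macaulay labelling is selfdual.
\end{abstract}

\maketitle

{\Small 2020 MSC: Primary 13D02. Secondary 13F55, 05E40, 52B05.}

\section*{Introduction}

When the vertices of a regular cell complex $X$ are labelled by monomials,
its chain complex may be homogenised to a complex of free modules,
\cite{BPS}, \cite{BS}. Fl{\o}ystad \cite{Fl} calls the labelling
Cohen-Macaulay (CM) if this complex is a minimal free resolution and the
labels generate an ideal of codimension $\dim X+1$. Among these labellings he
singles out finitely many maximal ones, from which the others are obtained by
substituting monomials for the variables, and he poses the problem of finding
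them.

For trees the problem is solved in \cite{Fl}, and Mapes and Piechnik
\cite{MP} have since interpreted that solution in terms of LCM lattices. In
dimension two, ideals in three variables are resolved by planar maps by work
of Miller \cite{Mi}, but maximal labellings usually need many more variables.
It is shown in \cite[Thms.~3.5 and 3.7]{Fl} that an odd polygon has one
maximal labelling, an even polygon none, and a polygon with one chord exactly
two. Conjecture 3.16 of that paper says that a maximal labelling of an
$n$-gon with $k$ chords has $n+k$ variables. We know of no earlier
classification for $k\geq 2$.

Our main result, Theorem \ref{Main}, lists the maximal labellings of every
subdivision of a polygon by chords, each exactly once. For the $(2r+1)$-gon
without chords the variables correspond to the sets of $r$ consecutive
vertices. In general one chooses a two-dimensional cell as centre, disregards
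certain ends of chords when counting to $r$, and adds one variable for each
chord.

From the list we deduce that the number of variables is at least $n+k$ and at
most $n+k+\lfloor k^2/3\rfloor$. The lower bound is attained on every
subdivision with a chord, so all of these have CM labellings. The upper bound
is attained for every $k$. The conjecture fails for all $n\ge 6$ and
$2\le k\le n-3$, but it becomes true if the number of variables is replaced
by the rank of the group generated by the multidegrees in the resolution. We
also show that for $k\geq 1$ there are at most $2^{2k-1}$ maximal labellings,
with equality precisely when no two chords have a common end.

Figure 0.1 shows a smallest counterexample, with nine variables instead of
eight.

\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(4,0)--(2,3.2)--cycle;
\draw (1,1.6)--(3,1.6)--(2,0);
\foreach \p in {(0,0),(2,0),(4,0),(3,1.6),(2,3.2),(1,1.6)}
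  \fill \p circle (1.5pt);
\node[above] at (2,3.2) {$x_1x_2$};
\node[right] at (3,1.6) {$x_1z$};
\node[below right] at (4,0) {$zz'w$};
\node[below] at (2,0) {$y_1y_1'zw$};
\node[below left] at (0,0) {$y_1y_2y_1'y_2'$};
\node[left] at (1,1.6) {$x_1y_1y_2'$};
\end{tikzpicture}

Figure 0.1.
\end{center}

The other conjecture in \cite{Fl}, Conjecture 4.2, says that a polytope with
a CM labelling is selfdual. We give a three-dimensional counterexample with
eleven vertices, and from it counterexamples in all higher dimensions. What
remains true is that the dual polytope resolves the same ideal.

\medskip

Section 1 reduces the classification to a question about strings of
consecutive vertices, and Section 2 answers that question. In Sections 3 and
4 we count the variables and the maximal labellings, respectively. Section 5
treats polytopes, and is independent of Sections 2--4.

\section{CM labellings and families of strings}

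We recall the setting of \cite[Sec.~1]{Fl}. Polynomial rings are over a fixed
field. Faces of $X$ are identified with their sets of vertices, and the label
$m_F$ of a face $F$ is the least common multiple of the labels of its
vertices. A {\it morphism} between two CM labellings of $X$ is an algebra
homomorphism which sends variables to monomials, possibly to $1$, and takes
the first label of each vertex to the second. A CM labelling is
{\it maximal} if every morphism to it has a right inverse.

A family $\gF$ of nonempty subsets of the vertex set $V$ gives the labelling
$m_v=\prod_{v\in A\in\gF}x_A$, with one variable for each member. By
\cite[Prop.~1.10]{Fl} this is a CM labelling if and only if the following
hold. (The empty complex counts as acyclic, and the empty set as a face.)
\begin{itemize}
\item[(C1)] $V$ is not a union of $\dim X$ or fewer members.
\item[(C2)] If $U$ is the complement of a union of members, the restriction
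$X_{|U}$ is acyclic.
\item[(C3)] For all faces $F\subsetneq G$, some member meets $G$ and
misses $F$.
\end{itemize}
It suffices to check (C3) when $\dim G=\dim F+1$.

Until the end of Section 4, $X$ is a convex $n$-gon with vertex set
$V=\ZZ/n$, subdivided by $k$ noncrossing chords. Its two-dimensional cells
are called {\it regions}. They are the nodes of the {\it dual tree}, whose
edges correspond to the chords. We write $(u,v)$, $(u,v]$, $[u,v]$ and so on
for the intervals of vertices from $u$ to $v$ in the positive direction, with
$(u,u)=V\setminus\{u\}$. A {\it string} is a nonempty set of the form
$(u,v)$. A {\it side} $uv$ of a region $f$ is an edge of $f$, with its ends
ordered so that $(u,v)$ misses $f$.

A {\it string family} is a family of strings fulfilling (C1)--(C3). We do not
distinguish it from its labelling. The first lemma is essentially
\cite[Lemmas 1.13 and 3.1]{Fl}, and we repeat the argument in the form we
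need.

\begin{lemma}\label{Strings}
Every CM labelling of $X$ receives a morphism from a string family.
\end{lemma}

\begin{proof}
Polarise, discard unused variables, and merge variables dividing the same
labels. This gives a morphism from a family fulfilling (C1)--(C3). Suppose a
member $A$ is a disjoint union of nonempty sets $A_1,A_2$ such that no face
meets both. Replacing $A$ by $A_1$ and $A_2$ preserves (C1) and (C3). If $U$
is the complement of a union of the old members, then $X_{|U\setminus A_1}$
and $X_{|U\setminus A_2}$ have acyclic union $X_{|U}$ and acyclic
intersection $X_{|U\setminus A}$. So (C2) is preserved, by the
Mayer-Vietoris sequence. The new family has a morphism to the old one.

Repeat this until no member splits. If a member $A$ is then not a string, two
of its maximal substrings contain vertices $a$ and $b$ of a common region. No
edge crosses the segment $ab$, so $X_{|V\setminus A}$ is disconnected,
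against (C2).
\end{proof}

\begin{lemma}\label{Morph}
Let $\gF$ and $\gF'$ be string families. There is a morphism from $\gF'$ to
$\gF$ if and only if $\gF\sus\gF'$, and it is then unique.
\end{lemma}

\begin{proof}
If $\gF\sus\gF'$, send the additional variables to $1$. Conversely let
$\phi:S'\to S$ be a morphism. Each $A\in\gF$ is the disjoint union of those
$B\in\gF'$ for which $x_A$ divides $\phi(x_B)$, and $x_A$ occurs there to the
first power. It suffices to show that there is only one such $B$.

Let $C'$ be the cellular resolution given by $\gF'$ and let $I\sus S$ be the
ideal of $\gF$. The free complex $C'\otimes_{S'}S$ has length three, and is
exact at all primes not containing $I$. Since $I$ has grade three, the
acyclicity lemma \cite[Lemma 20.11]{Ei} shows that it resolves $S/I$. It is
multigraded and has the ranks of the minimal resolution, so it is minimal. If
$A$ had more than one piece $B$, some boundary edge would have its ends in
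different pieces. Both coefficients of the syzygy given by this edge would be
divisible by $x_A$, contradicting minimality.
\end{proof}

\begin{proposition}\label{Incl}
The isomorphism classes of maximal CM labellings of $X$ correspond
bijectively to the string families which are maximal under inclusion.
\end{proposition}

\begin{proof}
By the two lemmata, every CM labelling $M$ receives a morphism
$\theta:\gF'\to M$ with $\gF'$ maximal under inclusion. If $M$ is maximal,
$\theta$ has a right inverse $\psi$. By uniqueness $\psi\theta$ is the
identity, so $M\cong\gF'$. If instead $\phi:M\to\gF$ is a morphism to an
inclusion-maximal family, then Lemma \ref{Morph} gives $\gF'=\gF$ and shows
that $\phi\theta$ is the identity. So $\gF$ is a maximal labelling. Distinct
string families are not isomorphic, again by Lemma \ref{Morph}.
\end{proof}

Two strings are {\it separated} if they are disjoint and no boundary edge
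joins them. The next lemma allows us to consider only two members at a time.

\begin{lemma}\label{Pairs}
A family of strings fulfils {\rm (C2)} if and only if no two separated
members meet a common region.
\end{lemma}

\begin{proof}
Say that vertices $a,b\notin U$ of a common region {\it cut} the set $U$ if
both $(a,b)$ and $(b,a)$ meet $U$. In this case $X_{|U}$ is disconnected.

If no pair cuts $U$, then $X_{|U}$ is connected or empty. This is clear for
$k=0$. Otherwise divide $X$ along a chord $ab$. By induction the restriction
of each half to $U$ is connected or empty. If $a$ or $b$ is in $U$ the two
restrictions meet, and if not, one of them is empty. Moreover a connected
restriction is acyclic, since it is a subcomplex of a disc, and every cycle
in the graph of $X$ bounds a union of regions with all their vertices on the
cycle.

Finally, the complement of some union of members is cut by a pair $a,b$
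exactly when there are separated members $A\ni a$ and $B\ni b$ with $a,b$ in
a common region.
\end{proof}

\section{Subdivisions of polygons by any number of chords}

\noindent{\bf The maximal labellings.}
Fix a region $f$. Each chord can be written in one way as $uv$ with $(u,v)$
disjoint from $f$. We call $(u,v)$ its {\it cap}, $u$ its {\it left end} and
$v$ its {\it right end}. Let $L$ be a set of left ends and $R$ a set of right
ends, with $L\cap R=\emptyset$. A vertex is {\it free} if it is not in
$L\cup R$. A boundary edge $\{i,i+1\}$ is {\it free} if $i\notin L$ and
$i+1\notin R$. The triple $(f,L,R)$ is {\it admissible} if:
\begin{itemize}
\item[1.] The number of free vertices is odd, say $2r+1$.
\item[2.] For each side $uv$ of $f$, there are at most $r$ free vertices in
$(u,v]$.
\item[3.] For each side $uv$ of $f$, there are at most $r$ free edges on the
boundary path from $u$ to $v$.
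\end{itemize}
The sets $(u,v]$ in 2.\ partition $V$, so 1.\ and 2.\ imply $r\ge1$. The
family $\gF(f,L,R)$ consists of:
\begin{itemize}
\item[a.] The $k$ caps.
\item[b.] All strings $(a,b)$ with $a\notin L$ and $b\notin R$ which contain
exactly $r$ free vertices.
\end{itemize}

\begin{theorem}\label{Main}
Let $X$ be any subdivision of a polygon by chords. Then
$(f,L,R)\mapsto\gF(f,L,R)$ is a bijection from the admissible triples to the
isomorphism classes of maximal CM labellings of $X$.
\end{theorem}

The proof occupies the rest of this section. We first find $f$ and the caps
in an arbitrary string family, and then describe the other members.

\subsection{The centre}

A region $f$ is a {\it centre} of a string family if for each side $uv$ of
$f$ some member contains $(u,v]$.

\begin{lemma}\label{Centre}
A string family has exactly one centre, and no member contains it.
\end{lemma}

\begin{proof}
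Let $uv$ be a chord. By (C3) there is a member $A$ containing $v$ but not
$v+1$, and a member $B$ containing $u$ but not $u+1$. If
$A\not\supseteq(u,v]$ and $B\not\supseteq(v,u]$, then $A\sus(u+1,v]$ and
$B\sus(v+1,u]$. These would be separated members meeting a common region. So
one of $(u,v]$ and $(v,u]$ lies in a member, and by (C1) only one does.
Direct the corresponding edge of the dual tree away from that interval. A
sink of the directed tree is a centre.

Suppose $f\neq f'$ are centres. Let $uv$ be the side of $f$ with
$f'\sus[u,v]$, and $u'v'$ the side of $f'$ with $f\sus[u',v']$. Then $(u,v]$
and $(u',v']$ cover $V$, against (C1). If a member contained $f$, its
complement would lie in $(u,v)$ for a side $uv$ of $f$, again against (C1).
\end{proof}

For a chord with cap $(u,v)$, let $g_{uv}$ be the region contained in $[u,v]$
which has $uv$ as an edge. Every region other than $f$ is of this form. We
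note the following.
\begin{itemize}
\item[$(*)$] Let $B$ be a string not containing $f$. If $u\in B$ and
$u+1\notin B$, then $B\cap[u,v]=\{u\}$. If $v\in B$ and $v-1\notin B$, then
$B\cap[u,v]=\{v\}$.
\end{itemize}
Indeed, otherwise $B$ would contain $[v,u]$, which contains $f$.

\begin{lemma}\label{Caps}
The members of a string family which miss its centre $f$ are precisely the
$k$ caps.
\end{lemma}

\begin{proof}
Let the member $A$ miss $f$, and let $(u,v)$ be the smallest cap containing
it. Then $A$ meets $g_{uv}$, since otherwise it would lie in a smaller cap.
By (C3) and $(*)$ there is a member $B$ with $B\cap[u,v]=\{u\}$. As $A$ and
$B$ both meet $g_{uv}$, they are not separated, and so $u+1\in A$. In the
same way $v-1\in A$. Hence $A=(u,v)$.

Conversely, given a cap $(u,v)$, by (C3) some member meets $g_{uv}$ and
misses $u$ and $v$. It lies in $(u,v)$ and in no smaller cap, so it equals
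$(u,v)$.
\end{proof}

\subsection{Brackets and runs}

Put a {\it closing bracket} $v^-$ just before each vertex $v$ and an
{\it opening bracket} $v^+$ just after it. The cyclic order is thus
$0^-,0^+,1^-,1^+,\ldots$. The string $(a,b)$ {\it uses}, or {\it joins}, the
brackets $a^+$ and $b^-$. Condition (C3) for the vertices of the boundary
edges says that all $2n$ brackets are used.

Two strings {\it clash} if their four brackets are distinct, and are
alternately opening and closing around the circle. Equivalently, the strings
either are separated or cover $V$. By (C1) and Lemma \ref{Pairs}, members of
a string family which meet a common region do not clash.

A {\it run} of a set $T$ of brackets is a maximal sequence of brackets of the
same kind which are cyclically consecutive in $T$. If there are $2t$ runs, we
number them cyclically and call runs $p$ and $p+t$ {\it opposite}. The
pattern in the next lemma is the one known from planar Gale diagrams
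\cite[Sec.~6.3]{Gr} and from the odd polygon \cite[Thm.~3.5]{Fl}.

\begin{lemma}\label{Opp}
Let a nonempty family of strings use the set of brackets $T$, with $2t$ runs.
No two members clash if and only if $t$ is odd and each member joins opposite
runs.
\end{lemma}

\begin{proof}
Two strings joining opposite runs either use the same two runs, or have
their brackets in the cyclic order opening, opening, closing, closing. So
they do not clash.

Suppose no two members clash. If $A$ opens in run $p$, let it close in run
$p+\ell(A)$, where $\ell(A)$ is odd and $0<\ell(A)<2t$. Let $B$ and $B'$ be
any members closing in runs $p-1$ and $p+1$, respectively. Then
\[ \ell(B')\le 2t-\ell(A)\le\ell(B). \]
For if the first inequality failed, $B'$ would open strictly between the runs
$p+1$ and $p+\ell(A)$. If the second failed, $B$ would open strictly between
$p+\ell(A)$ and $p-1+2t$. Either gives a clash with $A$. Every run is used,
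so going once around the circle we find that $\ell$ is constant. The
inequalities then give $\ell=t$.
\end{proof}

We now describe $\gF(f,L,R)$ by runs. Let $L$ and $R$ be disjoint sets of
left and right ends. Every cap contains a free vertex, because the vertices
of a minimal cap are on no chord. Furthermore,
\begin{equation}\label{LR}
\text{if $u$ is a left end, then $u+1$ is not a right end.}
\end{equation}
Indeed $u+1$ lies in a cap $(u,v)$, so the cap of any chord at $u+1$ lies in
$(u,v)$ and cannot contain $u$.

Let $w_i$, $i\in\ZZ/t$, be the free vertices in cyclic order. By (\ref{LR})
the vertices come in the order
\[ \ldots,\ L_i,\ w_i,\ R_i,\ L_{i+1},\ w_{i+1},\ R_{i+1},\ \ldots \]
with possibly empty blocks $L_i\sus L$ and $R_i\sus R$. Between $w_i$ and
$w_{i+1}$ there is exactly one free edge $e_i$. It goes from the last vertex
of $\{w_i\}\cup R_i$ to the first vertex of $L_{i+1}\cup\{w_{i+1}\}$. The set
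\[ T(L,R)=\{a^+\mid a\notin L\}\cup\{b^-\mid b\notin R\} \]
has $2t$ runs: the opening brackets of each $\{w_i\}\cup R_i$, and the
closing brackets of each $L_i\cup\{w_i\}$.

Suppose $t=2r+1$, and let $\gG$ be part b.\ of the family $\gF(f,L,R)$. Then
$\gG$ consists of all strings joining opposite runs of $T(L,R)$. It is the
disjoint union of the classes
\[ \gG_i=\{\text{strings }(a,b)\mid a\in\{w_i\}\cup R_i,\
   b\in L_{i+r+1}\cup\{w_{i+r+1}\}\}. \]
For $(a,b)\in\gG_i$, the free edges on the path from $a$ to $b$ are the $r+1$
edges $e_i,\ldots,e_{i+r}$. If $r\geq1$, every such pair $a,b$ gives a
string. The largest is $(w_i,w_{i+r+1})$, and for the smallest the path
begins with $e_i$ and ends with $e_{i+r}$.

\begin{lemma}\label{Valid}
If $(f,L,R)$ is admissible, then $\gF(f,L,R)$ is a string family with centre
$f$, and $\gG$ is the set of its members meeting $f$.
\end{lemma}

\begin{proof}
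A string missing $f$ lies in $(u,v)$ for a side $uv$ of $f$. By condition 3,
every member of $\gG$ therefore meets $f$. Its complement has $r+1$ free
vertices, so by condition 2 the complement also meets $f$. Thus no member of
the family contains $f$.

Members of $\gG$ do not clash, by Lemma \ref{Opp}. A cap $(u,v)$ and another
member do not cover $f$. If they are separated, the other member misses
$[u,v]$, and so it misses every region meeting the cap. This gives (C1) and,
by Lemma \ref{Pairs}, (C2).

The brackets in $T(L,R)$ are used by $\gG$, and the others by caps. So the
members cover $V$, and (C3) holds for a vertex of a boundary edge. By $(*)$,
for each cap $(u,v)$ there are members meeting $[u,v]$ in exactly $\{u\}$ and
in exactly $\{v\}$. This gives (C3) for the ends of the chord $uv$. It also
gives (C3) for each edge of $g_{uv}$ other than $uv$, since such an edge
misses $u$ or $v$. For the edge $uv$ of $g_{uv}$ we use the cap.

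It remains to consider a side $uv$ of $f$. By condition 3 the path from $v$
to $u$ contains $r+1$ consecutive free edges $e_i,\ldots,e_{i+r}$. The
smallest member of $\gG_i$ misses $u$ and $v$ and meets $f$, which completes
(C3). If $w_j$ is the last free vertex at or before $u$, then
$(u,v]\sus(w_j,w_{j+r+1})$ by condition 2. So $f$ is the centre.
\end{proof}

\begin{lemma}\label{Contain}
Every string family $\gF$ is contained in $\gF(f,L,R)$ for some admissible
triple.
\end{lemma}

\begin{proof}
Let $f$ be the centre, $\gF_0$ the set of members meeting $f$, and $T_0$ the
set of brackets used by $\gF_0$. A bracket outside $T_0$ is used by a cap, by
Lemma \ref{Caps}. Hence
\[ L=\{u\mid u^+\notin T_0\},\qquad R=\{v\notin L\mid v^-\notin T_0\} \]
are disjoint sets of left and right ends. The set $T(L,R)$ arises from $T_0$
by adding brackets $u^-$ with $u\in L$. For such $u$ we have
$u^+\notin T(L,R)$, and $(u+1)^-\in T_0$ by (\ref{LR}). So each added bracket
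only enlarges an existing run. No two members of $\gF_0$ clash, and Lemma
\ref{Opp} shows that the number of free vertices is odd, say $2r+1$, and that
$\gF_0\sus\gG$. Thus $\gF\sus\gF(f,L,R)$.

Let $uv$ be a side of $f$. A member containing $(u,v]$ is in $\gG$, so it has
$r$ free vertices. This gives condition 2. By (C3) some member meets $f$ and
misses $u$ and $v$. It is in $\gG$ and lies in $(v,u)$. So at least $r+1$ of
the $2r+1$ free edges are on the path from $v$ to $u$, which gives
condition 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Incl} and Lemmas \ref{Valid} and \ref{Contain}, it is
enough to show that an inclusion $\gF(f,L,R)\sus\gF(f',L',R')$ forces two
admissible triples to be equal. The region $f$ is a centre of the larger
family, so $f=f'$. Then $\gG\sus\gG'$, and hence $T=T(L,R)$ is contained in
$T'=T(L',R')$.

Suppose $\tau\in T'\setminus T$. By (\ref{LR}) and $L\cap R=\emptyset$, no
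two consecutive brackets are missing from $T$. So the two neighbours of
$\tau$ lie in one run of $T$. They are joined to a common bracket by members
of $\gG\sus\gG'$, and therefore lie in one run of $T'$. But $\tau$ lies
between them and is of the other kind, and $T'$ has at least six runs. This
contradiction shows that $T=T'$, so $L=L'$ and $R=R'$.
\end{proof}

\begin{example}
Take a single chord $0a$ with $2a<n$, and let $f=[a,0]$. For $n$ odd the
pairs $(L,R)$ are $(\emptyset,\emptyset)$ and $(\{0\},\{a\})$. For $n$ even
they are $(\{0\},\emptyset)$ and $(\emptyset,\{a\})$. These give the families
$\gF_1$ and $\gF_2$ of \cite[Thm.~3.7]{Fl}.
\end{example}

\begin{example}
Take the hexagon with chords $02$ and $24$, and let $f=\{0,2,4,5\}$,
$L=\{0\}$ and $R=\{2,4\}$. Then $r=1$, and the members are
\[ \{1\},\ \{3\},\ \{0,1,2\},\ \{2,3,4\},\ \{3,4\},\ \{5\},\ \{4,5\},\
   \{5,0\},\ \{4,5,0\}. \]
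This is Figure 0.1, with vertex $1$ at the top and $w$ the variable of
$\{3,4\}$. Putting $w=1$ gives the labelling in eight variables of
\cite[Fig.~3.4]{Fl}. Contrary to what is stated there, that labelling is
therefore not maximal.
\end{example}

\section{The number of variables}

The class $\gG_i$ has $(1+|R_i|)(1+|L_{i+r+1}|)$ members. Adding up, we get
\begin{equation}\label{Count}
|\gF(f,L,R)|=n+k+\sum_{i\in\ZZ/(2r+1)}|R_i|\,|L_{i+r+1}|.
\end{equation}
We call the last sum the {\it excess}.

\begin{theorem}\label{Bounds}
a. A maximal CM labelling of an $n$-gon with $k$ chords has at least $n+k$
and at most $n+k+\lfloor k^2/3\rfloor$ variables.

b. Every subdivision with $k\ge1$ has a maximal CM labelling in $n+k$
variables.

c. For every $k$ the upper bound is attained on a subdivision of the
$(2k+3)$-gon.

d. Some subdivision of the $n$-gon by $k$ chords has a maximal CM labelling
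in more than $n+k$ variables if and only if $n\ge6$ and $2\le k\le n-3$.
\end{theorem}

\begin{proof}
a. The lower bound follows from (\ref{Count}). Form a directed graph on the
$k$ chords, with $c\to c'$ if for some $i$ the right end of $c$ is in $R_i$
and the left end of $c'$ is in $L_{i+r+1}$. The excess is at most the number
of edges of this graph.

Suppose $c$ has its left end in $L_j$ and its right end in $R_i$. The free
vertices in its cap are $w_j,\ldots,w_i$, and their number $d$ fulfils
$1\le d\le r$. If $c\to c'$, the left end of $c'$ is in $L_{j+d+r}$. Neither
a number in $\{r+1,\ldots,2r\}$ nor a sum of two such numbers is divisible by
$2r+1$. So there are no loops and no directed cycles of length two.

If $c\to c'$ and $c\to c''$, the left ends of $c'$ and $c''$ lie in the same
block. An edge between $c'$ and $c''$ would then give a loop. Among four
pairwise adjacent chords, one would have edges to two of the others. Hence
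the underlying simple graph contains no $K_4$, and by Tur\'an's theorem it
has at most $\lfloor k^2/3\rfloor$ edges.

\medskip
b. Direct each edge of the dual tree towards a half of the polygon having at
least $n/2$ boundary edges, and let $f$ be a sink. For each side $uv$ of $f$,
the path from $u$ to $v$ has at most $n/2$ edges. If $n$ is odd, take
$L=R=\emptyset$. If $n$ is even, at most one side has a path with exactly
$n/2$ edges, and such a side is a chord. Let $uv$ be this side if it exists,
and any side which is a chord otherwise. Take $L=\emptyset$ and $R=\{v\}$. In
each case the triple is admissible with excess zero.

\medskip
c. Write $k=k_0+k_1+k_2$ with the terms as equal as possible. Arrange $2k+3$
vertices as $L_0,w_0,R_0,L_1,w_1,R_1,L_2,w_2,R_2$ with $|L_i|=|R_i|=k_i$.
Draw the chords from $w_i-j$ to $w_i+j$ for $1\le j\le k_i$. The three free
edges are sides of one region $f$. Its other sides $uv$ are chords, each with
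one free vertex in $(u,v]$ and no free edge on the path from $u$ to $v$. So
we have an admissible triple with $r=1$. Its excess is
$k_0k_1+k_1k_2+k_2k_0=\lfloor k^2/3\rfloor$.

\medskip
d. Positive excess requires $k\ge2$ by part a. It also requires $L$ and $R$
to be nonempty, so $n\geq5$. If $n=5$ the cyclic order must be
$w_0,v,w_1,u,w_2$, with $R=\{v\}$ and $L=\{u\}$. For a chord $ub$ with left
end $u$, the set $(u,b]$ then contains $w_2$ and $w_0$. This violates
condition 2, since $r=1$.

Now let $n\ge6$ and $2\le k\le n-3$. Put $r=\lfloor(n-3)/2\rfloor$ and
$v=n-r-1$. Take a triangulation containing the chord $\{0,2\}$ and the
triangle $\{2,v,n-1\}$. Delete chords other than $\{0,2\}$ and $\{2,v\}$
until $k$ are left, and let $f$ be the region containing the triangle. Let
$L=\{0\}$, and let $R$ be $\{v\}$ for $n$ odd and $\{2,v\}$ for $n$ even. The
numbers of free vertices in $(2,v]$, $(v,n-1]$ and $(n-1,2]$ are $r-1,r,2$
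for $n$ odd, where $r\geq2$, and $r,r,1$ for $n$ even. The three
corresponding paths have the same numbers of free edges. So the triple is
admissible. The member $(v,0)$ has $v\in R$ and $0\in L$, so the excess is
positive.
\end{proof}

We have not determined the largest excess for each individual pair $(n,k)$.
The number $n+k$ predicted in \cite{Fl} does have the following meaning.

\begin{theorem}\label{Rank}
For every maximal CM labelling of an $n$-gon with $k$ chords, the
multidegrees of the free generators in the minimal resolution generate a
group of rank $n+k$.
\end{theorem}

\begin{proof}
For a member $A$ of $\gF(f,L,R)$ and a face $F$, let $\chi_A(F)$ be $1$ if
$A$ meets $F$ and $0$ otherwise. This is the exponent of $x_A$ in $m_F$. We
must show that the functions $\chi_A$ span a rational vector space of
dimension $n+k$.

The difference $\chi_A(g_{uv})-\chi_A(\{u,v\})$ is $1$ if $A$ is the cap
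$(u,v)$ and $0$ otherwise. The differences $\chi_A(\{a,a+1\})-\chi_A(\{a\})$
and $\chi_A(\{b-1,b\})-\chi_A(\{b\})$ record whether $A$ uses $a^+$ and
$b^-$. So the dimension is at least $k$ plus the rank of the incidence matrix
of the bipartite graph with vertex set $T(L,R)$ and edge set $\gG$. This
graph has $n+2r+1$ vertices and $2r+1$ components, so that rank is $n$.

For the opposite inequality let $(a_0,b_0)$ be the smallest member of
$\gG_i$. We claim that for $(a,b)\in\gG_i$ with $a\neq a_0$ and $b\neq b_0$,
\[ \chi_{(a,b)}=\chi_{(a,b_0)}+\chi_{(a_0,b)}-\chi_{(a_0,b_0)}. \]
This could only fail on a face which misses $(a_0,b_0)$ and contains vertices
$a'\in(a,a_0]$ and $b'\in[b_0,b)$. Now $f$ meets both $(a_0,b_0)$ and the
complement of $(a,b)$, so the segment $a'b'$ passes through the interior of
$f$. The face would have to be $f$, which does not miss $(a_0,b_0)$. This
proves the claim. Thus $\gG_i$ contributes at most $1+|R_i|+|L_{i+r+1}|$ to
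the dimension. These numbers add up to $n$, and the caps contribute at most
$k$.
\end{proof}

\section{The number of maximal labellings}

The two labellings of a polygon with one chord generalise as follows.

\begin{theorem}\label{Number}
A polygon with $k\ge1$ chords has at most $2^{2k-1}$ maximal CM labellings,
up to isomorphism. Equality holds if and only if no two chords have a common
end.
\end{theorem}

A {\it pattern} gives each chord a $\lambda$-arrow and a $\rho$-arrow, each
pointing to one of the two halves into which the chord divides the polygon.
An arrow points {\it towards} all regions in that half. The parity of the
number of arrows pointing towards a region does not depend on the region.
Call the pattern {\it proper} if this parity is that of $n-1$. There are
$2^{2k-1}$ proper patterns.

An admissible triple $(f,L,R)$ gives a proper pattern. For each $u\in L$ take
the chord nearest to $f$ among those with left end $u$, and let its
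$\lambda$-arrow point towards $f$. For each $v\in R$ do the same with right
ends and $\rho$-arrows. All other arrows point away from $f$.

\begin{lemma}\label{Inj}
Distinct admissible triples give distinct patterns.
\end{lemma}

\begin{proof}
The pattern and $f$ determine $L$ and $R$. So suppose $(f,L,R)$ and
$(f',L',R')$ have the same pattern and $f\ne f'$. Let $c_1,\ldots,c_s$ be the
chords separating $f$ from $f'$, starting from $f$. Let $c_i$ have cap
$(u_i,v_i)$ with respect to $f$. With respect to $f'$ its left end is $v_i$
and its right end is $u_i$. Any other chord has the same cap for $f$ and
$f'$. Hence a vertex on none of the $c_i$ is free for both triples or for
neither.

Partition $V$ into $A=(v_1,u_1]$, $B=(u_s,v_s]$ and the remainder $M$. Let
$\nu$ and $\nu'$ count the free vertices of the two triples. Condition 2
gives
\[ \nu(B)+\nu(M)+1\le\nu(A),\qquad \nu'(A)+\nu'(M)+1\le\nu'(B). \]
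Among the ends of the $c_i$, only $u_1$ is in $A$ and only $v_s$ is in $B$.
So $\nu(A)-\nu'(A)\le1$ and $\nu'(B)-\nu(B)\le1$. Adding the displayed
inequalities, we see that $\nu(M)=\nu'(M)=0$, that $u_1$ is free for $f$
only, and that $v_s$ is free for $f'$ only.

Consider an arrow pointing towards $f$, and so towards $f'$, on a chord $c$
which is not one of the $c_i$. The cap of $c$ contains a free vertex, so it
is not contained in $M$. Thus $c$ lies in $[v_1,u_1]$ or in $[u_s,v_s]$. In
the first case the vertex which this arrow makes nonfree is not an end of
$c_1$, since $c_1$ is nearer to $f'$ than $c$ is. In the second case it is
not an end of $c_s$, since $c_s$ is nearer to $f$. So this vertex is not in
$M\cup\{u_1,v_s\}$.

The $2s$ arrows of the $c_i$ must therefore account for the nonfree vertices
$M\cup\{v_s\}$ of the first triple and $M\cup\{u_1\}$ of the second. Hence
$|M|\le s-1$. Since the sets $(u_i,v_i]$ decrease strictly from $B\cup M$ to
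$B$, each step removes a single vertex. So $c_i$ and $c_{i+1}$ have a common
end.

As $u_1\notin L$, the $\lambda$-arrow of $c_1$ points towards $f'$. Suppose
that of $c_i$ does, where $i<s$. Then $v_{i+1}\ne v_i$, because $c_{i+1}$ is
nearer to $f'$ than $c_i$ is. So $u_{i+1}=u_i$. Because $c_i$ is nearer to
$f$, the $\lambda$-arrow of $c_{i+1}$ points towards $f'$ as well. In the end
we get $v_s\in L'$, although $v_s$ is free for $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Number}]
The bound follows from Theorem \ref{Main} and Lemma \ref{Inj}.

If two chords have a common end, some region $h$ has consecutive sides $av$
and $vb$ which are chords. Choose a proper pattern in which the $\rho$-arrow
of $av$ and the $\lambda$-arrow of $vb$ point towards $h$. Suppose it comes
from $(f,L,R)$. If $f\sus[a,v]$, both chords have left end $v$ and $av$ is
the nearer one, so the $\lambda$-arrow of $vb$ cannot point towards $f$. The
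case $f\sus[v,b]$ is excluded in the same way. In the remaining case
$v\in L\cap R$. So this pattern comes from no triple.

Suppose the chords are pairwise disjoint, and take a proper pattern. For each
region $f$, the arrows pointing towards $f$ determine disjoint sets $L_f$ and
$R_f$, leaving an odd number of free vertices. Let $\nu_f$ count these.
Consider a chord $uv$ between regions $f$ and $g$. Vertices other than $u,v$
are free for both or for neither. Also $u$ is free for one of $f,g$ exactly
when $v$ is not free for the other. Hence
\[ \nu_f((u,v])-\nu_f((v,u])=\nu_g((u,v])-\nu_g((v,u]), \]
and this number is odd. Direct the edge of the dual tree away from the
interval with fewer free vertices, and let $f$ be a sink.

Then $(f,L_f,R_f)$ fulfils condition 2 for each side $uv$ which is a chord.
Since $v\notin L_f$, every free edge on the path from $u$ to $v$ is followed
by its own free vertex in $(u,v]$, so condition 3 holds for this side too. A
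cap contains a free vertex, so $r\ge1$, and the conditions also hold for the
sides which are boundary edges. The triple is thus admissible, and it gives
the chosen pattern.
\end{proof}

\section{CM labellings of polytopes which are not selfdual}

A polytope with a CM labelling has a symmetric $f$-vector, because the
resolution is selfdual \cite[Lemma 4.1]{Fl}. The same duality gives somewhat
more.

\begin{proposition}
If a polytope $P$ has a CM labelling, then the dual polytope $P^*$ has a CM
labelling generating the same ideal.
\end{proposition}

\begin{proof}
Let $C$ be the cellular resolution of $S/I$. Its last module has rank one, so
$S/I$ is Gorenstein. After a shift, $\operatorname{Hom}_S(C,S)$ is then also
a minimal resolution of $S/I$. It is the chain complex of $P^*$, homogenised
by giving the face dual to $F$ the label $m_P/m_F$. The label of a face of
$P^*$ of positive dimension is the least common multiple of the labels of its
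facets. For otherwise its boundary would be a variable times a cycle, against
minimality. So the labels come from a labelling of the vertices of $P^*$.
\end{proof}

The isomorphism between $C$ and its dual need not respect the cellular bases,
and $P^*$ may in fact differ from $P$.

\medskip
\noindent{\bf A polytope with eleven vertices.}
Take a cycle $Z$ with vertices $a_i$, $i\in\ZZ/7$. Inside it put a vertex $p$
joined to $a_0,a_2,a_5$. Outside it put a triangle $b_0b_3b_4$. Join $b_0$ to
$a_6,a_0,a_1$, join $b_3$ to $a_2$, and join $b_4$ to $a_3,a_4,a_5$.

\begin{center}
\begin{tikzpicture}[every node/.style={inner sep=1.5pt}]
\foreach \i in {0,...,6} \node (a\i) at ({\i*360/7}:1.2) {$a_{\i}$};
\node (p) at (0,0) {$p$};
\node (b0) at (-8:3.6) {$b_0$};
\node (b3) at (105:3.6) {$b_3$};
\node (b4) at (226:3.6) {$b_4$};
\foreach \s/\t in {a0/a1,a1/a2,a2/a3,a3/a4,a4/a5,a5/a6,a6/a0,
  p/a0,p/a2,p/a5,b0/b3,b3/b4,b4/b0,
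  b0/a6,b0/a0,b0/a1,b3/a2,b4/a3,b4/a4,b4/a5} \draw (\s)--(\t);
\end{tikzpicture}

Figure 5.1.
\end{center}

This plane graph stays connected when two vertices are removed. If both are
on $Z$, the remaining $a_i$ are attached to the triangle. Otherwise the rest
of $Z$ is connected, and the rest of the triangle is attached to it. In both
cases $p$, if present, keeps a neighbour. By Steinitz's theorem
\cite[Sec.~13.1]{Gr}, Figure 5.1 is the diagram of a three-dimensional
polytope $P$. We label it in the variables $y_i$, $i\in\ZZ/7$, and $z$:
\begin{equation}\label{Lab}
m_{a_i}=y_{i-1}y_iy_{i+1},\qquad m_{b_j}=zy_j,\qquad m_p=y_1y_2y_5y_6.
\end{equation}

\begin{theorem}\label{Dual}
a. The labelling (\ref{Lab}) is a CM labelling of $P$, and $P$ is not
selfdual.

b. In each dimension $d\ge3$ there is a polytope which has a CM labelling and
is not selfdual.
\end{theorem}

\begin{proof}
a. There are two vertices of degree five, $b_0$ and $b_4$, but only one
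pentagonal facet, $pa_2a_3a_4a_5$. So $P$ is not selfdual.

No three variables generate an ideal containing all the labels. If $z$ were
one of them, the other two would divide at most six of the $m_{a_i}$.
Otherwise they would have to be $y_0,y_3,y_4$, none of which divides $m_p$.
This gives (C1).

The labels of vertices of types $b,a,p$ have degrees $2,3,4$. Those of edges
of types $bb,ab,aa,pa$ have degrees $3,4,4,5$. The facet $b_0b_3b_4$ has
degree $4$, the seven facets between it and $Z$ have degree $5$, the three
facets at $p$ have degree $6$, and $P$ has degree $8$. The degree increases
along every proper inclusion of faces, which gives (C3).

For a set $Y$ of variables, let a subscript $Y$ denote the subcomplex of
faces whose labels involve only variables in $Y$. For (C2) we must show that
$P_Y$ is acyclic. Let $J=\{j\in\{0,3,4\}\mid y_j\in Y\}$, and let $B$ be the
union of the eight facets not containing $p$.

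Suppose first that $Y$ contains all the $y_i$. Then $P_Y$ is either $P$ or
the disc formed by the three facets at $p$.

Suppose now that some $y_i$ is missing. Then $Z_Y$ is a path or empty, since
a heptagon has no two separated strings of three vertices. If $z\notin Y$,
then $B_Y=Z_Y$. Let $z\in Y$. Each vertex or edge $F$ of $Z$ spans, together
with its neighbours among the $b_j$, a face $\hat F$ of $B$ with label
$zm_F$. Removing the pairs $(F,\hat F)$ for $F$ in $Z_Y$, edges first,
collapses $B_Y$ to the simplex on $\{b_j\mid j\in J\}$. So $B_Y$ is acyclic
in both cases.

If $p\notin P_Y$, then $P_Y=B_Y$. If $p\in P_Y$, then $|J|\le2$. The edges
$pa_0,pa_2,pa_5$ have labels $m_py_0,m_py_3,m_py_4$, and the label of each
facet at $p$ is the least common multiple of those of its two edges at $p$.
If $J=\emptyset$, then $P_Y$ is the point $p$. If $|J|=1$, then $p$ lies on
exactly one edge of $P_Y$. If $|J|=2$, it lies on exactly two edges and one
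facet. In the last two cases $P_Y$ collapses to $B_Y$. This gives (C2).

\medskip
b. A CM labelling of a polytope extends to the pyramid over it by labelling
the apex with a new variable \cite[Thm.~4.4.a]{Fl}. Take the $(d-3)$-fold
pyramid over $P$. The polytope $P$ has eleven vertices and eleven facets. So
it has exactly two vertices lying outside precisely six facets, and exactly
one facet missing precisely six vertices. Both counts are unchanged on
passing to a pyramid, and duality interchanges them. Hence none of these
pyramids is selfdual.
\end{proof}

\begin{remark}
The monomials (\ref{Lab}) generate the Stanley-Reisner ideal of the boundary
of the cyclic four-polytope with seven vertices, stellarly subdivided in one
facet. Resolutions of such subdivisions are constructed algebraically by
B\"ohm and Papadakis \cite{BP}, and other stellar subdivisions are resolved
by selfdual polytopes in \cite[Sec.~4]{Fl}.
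\end{remark}

\end{document}
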